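\documentclass[aps,prd,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\e}{\epsilon}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{The $\Lambda_c\to\Lambda\,\ell^+\nu_\ell$ weak decay:
new physics couplings without form factor input}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study what can be learned about new physics (NP) from
$\Lambda_c\to\Lambda(\to p\pi^-)\,\ell^+\nu_\ell$ when the transition form
factors are treated as unknown. All dimension-six $c\to s$ operators are
allowed, with complex Wilson coefficients, in both lepton channels and for both
neutrino chiralities. From the spin correlations of the two baryons we build two
$2\times2$ matrices for each lepton. We show that the $\mu/e$ ratios of the
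squared vector and axial couplings are generalised eigenvalues of these
matrices. This result is exact in the Wilson coefficients and lepton masses, is
unaffected by scalar and tensor operators, and needs no lattice QCD input. Two
single-channel null tests isolate the tensor operators, already at linear order,
and the right-handed neutrinos. For real NP couplings to muons and left-handed
neutrinos we invert the angular distribution in closed form and identify the
hadronic input that cannot be avoided. With existing lattice results, the
theoretical thresholds for the scalar and pseudoscalar couplings approach
$4\times10^{-3}$ and $8\times10^{-3}$ at zero recoil. We also obtain an exact sum
rule for the $\mu/e$ ratio of widths that does not require a polarised
$\Lambda_c$.
\end{abstract}

\maketitle

\section{Introduction}

Semileptonic charm decays have become precision tests of the Standard Model (SM)
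and of lepton flavour universality (LFU). Constraints on new physics (NP) in
$c\to s\ell^+\nu_\ell$ have been derived in
Refs.~\cite{BJPS,Bolognani,BMRS}, the last of which examines a mild deviation in
recent $D\to K\mu\nu$ data. Such analyses take the hadronic matrix elements from
lattice QCD (LQCD), so a discrepancy can be attributed to NP only to the extent
that this input is trusted.

Baryons offer additional observables through their spins. The four-body
distribution for an unpolarised parent is known in the presence of
NP~\cite{Boer,BJ}, and has been applied to $\Lambda_c\to\Lambda$ with
right-handed neutrinos~\cite{RHN}. The formalism for polarised parents can be
found in Refs.~\cite{Kadeer,Batozskaya}. BESIII has measured
$\Lambda_c\to\Lambda\ell^+\nu_\ell$ for $\ell=e,\mu$~\cite{BESe,BESmu} and has
observed the polarisation of the $\Lambda_c$ in $e^+e^-$
annihilation~\cite{BESpol}.

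The NP reach of this decay was assessed by Alvarado \emph{et
al.}~\cite{Alvarado}, using the LQCD form factors of Ref.~\cite{Meinel} and
heavy quark spin symmetry (HQSS). They switched on one real muonic operator at a
time. For the $\mu/e$ ratio of widths they found theoretical thresholds between
$6.3\times10^{-4}$ and $8.9\times10^{-3}$, and no sensitivity to the
pseudoscalar operator. The limiting factor was the LQCD error of the vector and
axial form factors, which are moreover in tension with the electron data. The
simultaneous treatment of several operators and the inclusion of right-handed
neutrinos were left open.

Some tests that avoid form factors are known. Weighted angular integrals whose
LFU ratios equal one in the SM were constructed for mesons in
Ref.~\cite{Cohen}. The coefficient of $\cos^2\theta$ in the lepton angular
distribution has this property, up to a kinematic factor, for baryons as
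well~\cite{Penalva,Groote}. It gives the ratio $R_2$ of Ref.~\cite{Alvarado}.
Nonlinear relations among the $B\to D^*\ell\nu$ observables that hold in the
absence of tensor operators were derived in Ref.~\cite{Alguero}. Reweighted
ratios~\cite{Isidori} and sum rules among different hadrons~\cite{Endo} achieve
approximate cancellations. Exact tests of this kind can reveal that the SM
fails. When vector and tensor operators are present together, however, form
factors are needed again to say which coupling is responsible and how large it
is.

Here we remove that need. We extend $R_2$ to a pair of matrices, from which the
LFU ratios of the vector and axial couplings follow exactly, whatever other
operators are present. We are not aware of an earlier result of this type. The
observables and amplitudes are introduced in Sec.~\ref{sec:frame}. The main
result is derived in Sec.~\ref{sec:LFU} and the single-channel tests in
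Sec.~\ref{sec:single}. In Sec.~\ref{sec:all} we solve for all the couplings and
compare with Ref.~\cite{Alvarado}. Unpolarised decays are treated in
Sec.~\ref{sec:unpol}, and we conclude in Sec.~\ref{sec:concl}.

\section{The polarised $\Lambda_c\to\Lambda\,\ell^+\nu_\ell$ decay with new physics}
\label{sec:frame}

\subsection{Effective Hamiltonian}

For each lepton flavour we take
\begin{align}
H_{\rm eff}=\sqrt2\,G_FV_{cs}\Big[&\,\bar s\gamma_\alpha(C_V-C_A\gamma_5)c\;
\bar\nu_\ell\gamma^\alpha P_L\ell
+\bar s(\e_S+\e_P\gamma_5)c\;\bar\nu_\ell P_R\ell\nonumber\\
&+\e_T\,\bar s\sigma_{\alpha\beta}(1+\gamma_5)c\;
\bar\nu_\ell\sigma^{\alpha\beta}P_R\ell\Big]+\bar H ,
\qquad C_{V,A}=1+\e_L\pm\e_R ,
\label{eq:H}
\end{align}
with $P_{L,R}=(1\mp\gamma_5)/2$. The coefficients $\e_{L,R,S,P,T}$ are those of
Ref.~\cite{Alvarado}. The term $\bar H$ contains the right-handed neutrinos. It
follows from the first term by reversing the sign of every $\gamma_5$ and using
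independent coefficients $\bar C_{V,A}$, $\bar\e_{S,P,T}$, which vanish in the
SM. Neutrinos are massless. All coefficients may be complex and flavour
dependent, and we write the lepton label only when needed. We define
\begin{equation}
\Omega_X=|C_X|^2+|\bar C_X|^2\quad(X=V,A),\qquad
\Omega_T=|\e_T|^2+|\bar\e_T|^2 ,
\end{equation}
and assume $\Omega^e_X\neq0$. The setting of Ref.~\cite{Alvarado}, with real
coefficients, $\bar H=0$ and no NP in the electron channel, will be called the
\emph{minimal scenario}.

As in that reference, we work at first order in $H_{\rm eff}$ and without
long-distance QED corrections. The word ``exact'' is meant within this
framework. We make no expansion in the Wilson coefficients, so any higher-order
effect of heavy NP that merely shifts them is included.

\subsection{Observables}

Let $M,p$ and $m,p'$ be the masses and momenta of the $\Lambda_c$ and the
$\Lambda$, and define
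\begin{equation}
q=p-p',\qquad s_\pm=(M\pm m)^2-q^2,\qquad r=m_\ell/\sqrt{q^2}.
\end{equation}
In the rest frame of the lepton pair we take $z$ along the $\Lambda$ momentum
and the $\ell^+$ along $\hat n=(\sin\theta,0,\cos\theta)$. The baryon spins
refer to the rest frames reached by boosts along $z$. We write the amplitude as
$\sqrt2G_FV_{cs}\sqrt{q^2-m_\ell^2}\,\mM_h$, where $h$ labels the lepton
helicities and $\mM_h$ is a $2\times2$ matrix from the $\Lambda_c$ spin to the
$\Lambda$ spin. With $\sigma_0=1$, the spin correlations are
\begin{equation}
W_{ab}(q^2,\theta)=\sum_h{\rm Tr}\big[\sigma_a\mM_h\sigma_b\mM_h^\dagger\big],
\qquad a,b=0,x,y,z .
\label{eq:W}
\end{equation}

Let $\vec\mP$ be the $\Lambda_c$ polarisation in these axes, $\hat p$ the proton
direction in the $\Lambda$ rest frame and $\alpha_\Lambda$ the $\Lambda$ decay
asymmetry. Omitting the $\Lambda\to p\pi^-$ branching ratio,
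\begin{equation}
\frac{\dd\Gamma}{\dd q^2\,\dd\cos\theta\,\dd\hat p\,\dd\hat\mP}
=\frac{G_F^2|V_{cs}|^2q^2(1-r^2)^2\sqrt{s_+s_-}}{512\pi^3M^3\,(4\pi)^2}
\sum_{a,b}(1,\alpha_\Lambda\hat p)_a\,W_{ab}\,(1,\vec\mP)_b .
\label{eq:rate}
\end{equation}
The axes rotate from event to event, so $\hat\mP$ covers the whole sphere. Any
known non-zero polarisation therefore gives access to all the $W_{ab}$ as
angular moments. The coefficients $c_{0,1,2}$ of Ref.~\cite{Alvarado} are those
of $1$, $\cos\theta$ and $\cos^2\theta$ in $W_{00}$, times a kinematic factor.

The combinations that separate the vector from the axial current are
\begin{align}
U_\parallel^{V,A}&=\tfrac18\big[W_{00}+W_{zz}\pm(W_{xx}+W_{yy})\big],\nonumber\\
U_\perp^{V,A}&=\tfrac18\big[W_{00}-W_{zz}\pm(W_{yy}-W_{xx})\big],\label{eq:U}\\
U_\times^{V,A}&=\tfrac18\big[W_{zx}\mp W_{xz}\big].\nonumber
\end{align}
As shown below, their angular dependence is
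\begin{equation}
U^X_i=U^X_{i,0}+U^X_{i,1}\cos\theta+U^X_{i,2}\cos^2\theta\quad(i=\parallel,\perp),
\qquad
U^X_\times=\sin\theta\,\big(U^X_{\times,1}+U^X_{\times,2}\cos\theta\big).
\end{equation}
We collect the coefficients of highest degree in the real symmetric matrices
\begin{equation}
\Q_X=\frac{1}{1-r^2}
\begin{pmatrix}-U^X_{\parallel,2}&-U^X_{\times,2}\\
-U^X_{\times,2}&U^X_{\perp,2}\end{pmatrix},\qquad X=V,A .
\label{eq:Qdef}
\end{equation}
Their entries are moments of the measured distribution with weights that contain
no form factors.

\subsection{QCD input}
\label{sec:QCD}

We use the helicity form factors of Refs.~\cite{Feldmann,Detmold}, whose
definitions are recalled in Appendix~\ref{app:amp}. Those of spin one enter
through four vectors with components $(\parallel,\perp)$,
\begin{align}
\bm j^V&=\sqrt{s_-}\,\Big(\frac{M+m}{\sqrt{q^2}}f_+,\;f_\perp\Big),&
\bm t^V&=4\sqrt{s_-}\,\Big(h_+,\;\frac{M+m}{\sqrt{q^2}}h_\perp\Big),\nonumber\\
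\bm j^A&=\sqrt{s_+}\,\Big(\frac{M-m}{\sqrt{q^2}}g_+,\;g_\perp\Big),&
\bm t^A&=4\sqrt{s_+}\,\Big(\tilde h_+,\;\frac{M-m}{\sqrt{q^2}}\tilde h_\perp\Big),
\label{eq:jt}
\end{align}
and those of spin zero through $j^V_t=(M-m)f_0\sqrt{s_+/q^2}$ and
$j^A_t=(M+m)g_0\sqrt{s_-/q^2}$.

The form factors are real and analytic in $q^2$ below the $D_s$ pole. Our only
further assumption is that $f_{+,\perp}$, $g_{+,\perp}$, $h_\perp$ and
$\tilde h_\perp$ do not vanish at $q^2=0$. This is established on the lattice
for the first four~\cite{Meinel} and expected from HQSS for the other two. The
determinants $D_X=j^X_\parallel t^X_\perp-j^X_\perp t^X_\parallel$ are
\begin{equation}
D_V=4s_-\Big[\frac{(M+m)^2}{q^2}f_+h_\perp-f_\perp h_+\Big],\qquad
D_A=4s_+\Big[\frac{(M-m)^2}{q^2}g_+\tilde h_\perp-g_\perp\tilde h_+\Big].
\end{equation}
Both have a pole at $q^2=0$, so they vanish at most at isolated points, which we
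exclude. Hence \emph{$\bm j^X$ and $\bm t^X$ are linearly independent}. For
pointlike baryons, with all form factors equal to one, $D_V=D_A=4s_+s_-/q^2$.

\subsection{New physics contributions}

The two helicities of the $\ell^+$ are produced with the amplitudes
\begin{equation}
\bm a^X=C_X\,\bm j^X+r\,\e_T\,\bm t^X,\qquad
\bm b^X=r\,C_X\,\bm j^X+\e_T\,\bm t^X ,
\label{eq:ab}
\end{equation}
and the second helicity also receives the spin-zero amplitudes
\begin{equation}
b_t^V=r\,j_t^V\Big[C_V-\frac{\e_S\,q^2}{m_\ell(m_c-m_s)}\Big],\qquad
b_t^A=r\,j_t^A\Big[C_A-\frac{\e_P\,q^2}{m_\ell(m_c+m_s)}\Big].
\label{eq:bt}
\end{equation}
The scalar and pseudoscalar matrix elements are fixed here by the Ward
identities, so HQSS is not needed for them. In Appendices~\ref{app:amp} and
\ref{app:spin} we derive
\begin{align}
U^X_\parallel&=|a^X_\parallel|^2\sin^2\theta
+|b^X_t+b^X_\parallel\cos\theta|^2,\nonumber\\
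U^X_\perp&=|a^X_\perp\cos\theta+a^{X'}_\perp|^2
+|b^X_\perp|^2\sin^2\theta,\label{eq:Uamp}\\
U^X_\times&=\sin\theta\;\re\big[(b^X_t+b^X_\parallel\cos\theta)\,b^{X*}_\perp
-a^X_\parallel(a^X_\perp\cos\theta+a^{X'}_\perp)^*\big],\nonumber
\end{align}
where $V'=A$ and $A'=V$. Right-handed neutrinos add the same three expressions
with barred coefficients.

\section{Sensitivity to new physics: LFU ratios as eigenvalues}
\label{sec:LFU}

The amplitudes $b_t^X$ do not reach the terms of highest degree in
Eq.~\eqref{eq:Uamp}. Reading off those terms gives
\begin{equation}
(1-r^2)\,(\Q_X)_{ik}=\re\big(a^X_ia^{X*}_k-b^X_ib^{X*}_k\big)+\text{barred terms}.
\end{equation}
By Eq.~\eqref{eq:ab}, the vector--tensor interference is the same in
$a_ia_k^*$ and $b_ib_k^*$ after taking the real part, and cancels. The remaining
terms carry a factor $1-r^2$, so that
\begin{equation}
\Q^\ell_X=\Omega^\ell_X\;\bm j^X\bm j^{X\,\top}
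-\Omega^\ell_T\;\bm t^X\bm t^{X\,\top}.
\label{eq:Q}
\end{equation}
The vectors $\bm j^X$ and $\bm t^X$ are unknown, but at a given $q^2$ they are
the same for both leptons. Let $E$ be the matrix that has them as columns, with
$\det E=D_X$. Then
$\Q_X^\ell=E\,{\rm diag}(\Omega_X^\ell,-\Omega_T^\ell)\,E^\top$, and
\begin{equation}
\det\big(\Q^\mu_X-x\,\Q^e_X\big)
=-\big(\Omega^\mu_X-x\,\Omega^e_X\big)\big(\Omega^\mu_T-x\,\Omega^e_T\big)\,D_X^2 .
\label{eq:det}
\end{equation}
All of QCD is contained in the overall factor $D_X^2$. The roots depend on the
Wilson coefficients alone.

It remains to tell the two roots apart and to cover the case $\Omega_T^e=
\Omega_T^\mu=0$, where the determinant vanishes identically. The following
statement does both and is our main result. \emph{For arbitrary Wilson
coefficients in both channels and for $X=V,A$, there is exactly one real number
$x_X$ for which a real vector $\bm u$ exists with}
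\begin{equation}
\Q^\mu_X\,\bm u=x_X\,\Q^e_X\,\bm u,\qquad \bm u^\top\Q^e_X\,\bm u>0 .
\label{eq:eig}
\end{equation}
\emph{This number is independent of $q^2$ and of all form factors, and equals}
\begin{equation}
\boxed{\;x_X=\frac{|C^\mu_X|^2+|\bar C^\mu_X|^2}{|C^e_X|^2+|\bar C^e_X|^2}\;}.
\label{eq:main}
\end{equation}

To prove existence, take $\bm u\neq0$ orthogonal to $\bm t^X$. Linear
independence gives $\bm j^X\!\cdot\bm u\neq0$, and Eq.~\eqref{eq:Q} gives
$\Q^\ell_X\bm u=\Omega_X^\ell(\bm j^X\!\cdot\bm u)\,\bm j^X$. Both conditions in
Eq.~\eqref{eq:eig} then hold with $x_X=\Omega_X^\mu/\Omega_X^e$. For uniqueness,
suppose that they hold for some $x$ and $\bm u$. The first condition reads
\begin{equation}
(\Omega^\mu_X-x\Omega^e_X)(\bm j^X\!\cdot\bm u)\,\bm j^X
=(\Omega^\mu_T-x\Omega^e_T)(\bm t^X\!\cdot\bm u)\,\bm t^X ,
\end{equation}
and linear independence forces each side to vanish. The second condition
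excludes $\bm j^X\!\cdot\bm u=0$, because the tensor term in Eq.~\eqref{eq:Q} is
negative semidefinite. Therefore $x=\Omega^\mu_X/\Omega^e_X$, which completes
the proof.

The solution is explicit in each case. Without tensor operators,
$\Q^\mu_X=x_X\Q^e_X$ entry by entry. If only the muon has a tensor coupling,
\begin{equation}
x_X^{-1}={\rm Tr}\big[(\Q_X^\mu)^{-1}\Q_X^e\big].
\end{equation}
If the electron has one, Eq.~\eqref{eq:det} is a quadratic equation whose other
root is $\Omega_T^\mu/\Omega_T^e$. In the minimal scenario with $C_{V,A}>0$ we
obtain
\begin{equation}
\e_L=\frac{\sqrt{x_V}+\sqrt{x_A}}{2}-1,\qquad
\e_R=\frac{\sqrt{x_V}-\sqrt{x_A}}{2},
\label{eq:LR}
\end{equation}
for any values of $\e_S$, $\e_P$ and $\e_T$. The CKM element and the $\Lambda_c$
lifetime cancel as well.

It is instructive to compare with $R_2=c_2^\mu/c_2^e$, for which
Ref.~\cite{Alvarado} already noted a vanishing SM error. Since
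$W_{00}=2\sum_X(U_\parallel^X+U_\perp^X)$,
\begin{equation}
c_2\propto(1-r^2)^3\sum_X\big[(\Q_X)_{\perp\perp}-(\Q_X)_{\parallel\parallel}\big].
\end{equation}
This single combination mixes $\Omega_V$, $\Omega_A$ and $\Omega_T$ with weights
that depend on the form factors. For pointlike baryons in the minimal scenario,
with $m_e$ neglected, it gives
\begin{equation}
R_2=(1-r^2)^3\big[(1+\e_L)^2+\e_R^2+16\,\e_T^2\big].
\end{equation}
There is no term linear in $\e_R$ or $\e_T$, and a whole surface of NP couplings
reproduces the SM value at every $q^2$. Equation~\eqref{eq:LR} has no such
blind direction.

Finite bins can be handled as follows. Without tensor operators the relation is
linear and holds after integration over any common $q^2$ range. Suppose instead
that only $\Omega_T^e$ vanishes, and let $\langle\cdot\rangle$ denote the
average over a bin of width $\Delta$. Then
\begin{equation}
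\frac{\bm u^\top\langle\Q^\mu_X\rangle\bm u}{\bm u^\top\langle\Q^e_X\rangle\bm u}
=x_X-\frac{\Omega_T^\mu}{\Omega_X^e}\,
\frac{\langle(\bm t^X\!\cdot\bm u)^2\rangle}{\langle(\bm j^X\!\cdot\bm u)^2\rangle}.
\end{equation}
The supremum of the left-hand side over $\bm u$ is a lower bound on $x_X$.
Choosing $\bm u$ orthogonal to $\bm t^X$ at the centre of the bin shows that it
falls short by at most $\mO(\Omega_T^\mu\Delta^2)$.

\section{Sensitivity to new physics: single-channel tests}
\label{sec:single}

Tensor operators and right-handed neutrinos can be detected with one lepton
flavour, even if their couplings are universal. Both tests use the transitions
that flip the baryon spin, to which $b_t^X$ does not contribute.

The first is the baryonic counterpart of the single-flavour relations for
$B\to D^*\ell\nu$ in Refs.~\cite{Cohen,Alguero}. We define
\begin{equation}
\mN_T=\frac12\sum_X\Big[U^X_{\perp,0}-\frac{1+r^2}{1-r^2}\,U^X_{\perp,2}\Big],
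\end{equation}
which involves only $W_{00}-W_{zz}$. From Eq.~\eqref{eq:Uamp},
$\sum_XU^X_{\perp,0}=\sum_X(|a^X_\perp|^2+|b^X_\perp|^2)$ and
$\sum_XU^X_{\perp,2}=\sum_X(|a^X_\perp|^2-|b^X_\perp|^2)$, plus barred terms.
Inserting Eq.~\eqref{eq:ab},
\begin{equation}
\mN_T=\sum_X\Big[2r\,\re\big(C_X\e_T^*+\bar C_X\bar\e_T^*\big)\,j^X_\perp t^X_\perp
+(1+r^2)\,\Omega_T\,(t^X_\perp)^2\Big].
\label{eq:NT}
\end{equation}
\emph{Thus $\mN_T$ vanishes on an interval of $q^2$ if and only if
$\e_T=\bar\e_T=0$.} Indeed, for $\Omega_T\neq0$ the analytic continuation of the
second term has a double pole at $q^2=0$, while the first has at most a simple
one.

Unlike $R_2$, this observable is linear in $\e_T$. Form factors multiply the
signal, but produce no SM background. To first order in the NP couplings of the
minimal scenario, at zero recoil,
\begin{equation}
\frac{\mN_T^\mu}{\sum_X(\Q^\mu_X)_{\perp\perp}}\;\longrightarrow\;
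\frac{8m_\mu}{M-m}\,\frac{\tilde h_\perp}{g_\perp}\,\e_T
\simeq0.72\,\frac{\tilde h_\perp}{g_\perp}\,\e_T .
\end{equation}

The second test is the familiar angular momentum selection rule for a neutrino
of fixed helicity. The rate to produce a $\Lambda$ of spin projection
$\lambda/2$ from a $\Lambda_c$ of opposite spin is proportional to
\begin{equation}
F_\lambda(\cos\theta)=\tfrac14\big[W_{00}-W_{zz}+\lambda(W_{z0}-W_{0z})\big],
\qquad\lambda=\pm1 .
\end{equation}
According to Eq.~\eqref{eq:Flam}, left-handed neutrinos do not contribute at
$\cos\theta=\lambda$, and
\begin{equation}
\mN_\nu\equiv\tfrac18\big[F_+(1)+F_-(-1)\big]
=|\bar a^V_\perp|^2+|\bar a^A_\perp|^2 .
\end{equation}
\emph{Thus $\mN_\nu$ vanishes on an interval if and only if
$\bar C_V=\bar C_A=\bar\e_T=0$.} To see this, note that
$\bar a_\perp^V=\sqrt{s_-}\,[\bar C_Vf_\perp+4\bar\e_Tm_\ell(M+m)h_\perp/q^2]$.
If it vanishes identically, the pole at $q^2=0$ requires $\bar\e_T=0$, and then
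$\bar C_V=0$. Finally $\bar a^A_\perp=0$ gives $\bar C_A=0$.

Both $\mN_T$ and $\mN_\nu$ are linear in the data and can be integrated over
$q^2$ with any weight.

\section{Simultaneous determination of the Wilson coefficients}
\label{sec:all}

We now return to the minimal scenario and let its five coefficients be non-zero
at once. To fix signs we take $C_{V,A}$, $f_\perp$, $g_\perp$, $h_\perp$ and
$\tilde h_\perp$ to be positive. The absolute normalisation of the rates is
taken as known. All ten muon amplitudes then follow in four steps.
\begin{enumerate}
\item The electron data give $\bm j^X$ through
$\Q_X^e=\bm j^X\bm j^{X\top}$.
\item Equation~\eqref{eq:eig} gives $C_X=\sqrt{x_X}$, and hence $\e_L$ and
$\e_R$.
\item Equation~\eqref{eq:Q} gives
\begin{equation}
(\e_T\bm t^X)(\e_T\bm t^X)^\top=x_X\Q^e_X-\Q^\mu_X .
\end{equation}
By Eq.~\eqref{eq:NT}, $\e_T$ has the sign of
$\mN^\mu_T-(1+r^2)\sum_X(\e_Tt^X_\perp)^2$, which is now known. This fixes the
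product of $\e_T$ with each of the four tensor form factors, and with them
$\bm a^X$ and $\bm b^X$.
\item Equation~\eqref{eq:Uamp} gives $U^X_{\parallel,1}=2b^X_tb^X_\parallel$ and
$U^X_{\times,1}=b^X_tb^X_\perp-a^X_\parallel a_\perp^{X'}$. Therefore
\begin{equation}
b_t^X=\frac{\tfrac12U^X_{\parallel,1}\,b^X_\parallel
+\big(U^X_{\times,1}+a^X_\parallel a^{X'}_\perp\big)\,b^X_\perp}{|\bm b^X|^2}.
\label{eq:btsol}
\end{equation}
The denominator is non-zero because $rC_X\neq0$ and $\bm j^X$, $\bm t^X$ are
linearly independent.
\end{enumerate}

\emph{No further information on the Wilson coefficients can be obtained without
QCD input}, once $m_e$ is neglected. The electron distribution then depends only
on $\bm j^X$, and the muon distribution only on the amplitudes just found. These
are unchanged by $\e_T\to\e_T/\zeta$, $\bm t^X\to\zeta\bm t^X$ with $\zeta>0$.
They are also unchanged if $\e_S$ is set to zero and
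\begin{equation}
f_0\;\to\;f_0\Big[1-\frac{\e_S\,q^2}{C_V\,m_\mu(m_c-m_s)}\Big],
\end{equation}
and likewise for $\e_P$ and $g_0$. The new function is real, is analytic
wherever $f_0$ is, and has the same value at $q^2=0$, so it satisfies the same
kinematic constraint. This degeneracy is well known from kaon
decays~\cite{GAMC}. The four steps above show that, together with the tensor
normalisation, it is the only one.

Consequently, $\e_S$ and $\e_P$ each require one form factor at one value of
$q^2$. From Eq.~\eqref{eq:bt},
\begin{equation}
\e_{S}=\kappa_S\Big[C_V-\frac{b_t^V}{r\,j_t^V}\Big],\qquad
\e_{P}=\kappa_P\Big[C_A-\frac{b_t^A}{r\,j_t^A}\Big],\qquad
\kappa_{S,P}=\frac{m_\mu(m_c\mp m_s)}{q^2}.
\end{equation}
We adopt the criterion of Ref.~\cite{Alvarado}, that the $1\sigma$ theoretical
bands with and without NP must not overlap, and apply it to $b_t^X$ with
$C_{V,A}\simeq1$. Let $\eta$ be the relative error of $f_0$ or $g_0$, and
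$y=\e/\kappa$. The criterion is $|y|>\eta\,|1-y|+\eta$. For the less favourable
sign of $\e$ this gives
\begin{equation}
|\e^{\rm sens}_{S,P}|=\frac{2\eta}{1-\eta}\,\kappa_{S,P}.
\label{eq:sens}
\end{equation}

At $q^2\to(M-m)^2=1.37$~GeV$^2$, each lattice form factor is proportional to a
single fit parameter, so no correlation matrix is needed. Table~IV of
Ref.~\cite{Meinel} gives $a_0^{f_0}=0.77\pm0.02$ and $a_0^{g_0}=0.71\pm0.03$.
These errors are statistical, like those used in Ref.~\cite{Alvarado}. With
$m_s=93.5$~MeV and $m_c/m_s=11.77$ in the $\overline{\rm MS}$ scheme at
2~GeV~\cite{FLAG}, we have $\kappa_S=0.078$ and $\kappa_P=0.092$. The resulting
thresholds are listed in Table~\ref{tab}. We quote one digit because the
published errors are rounded. A truncation error of relative size $|\e|$ on the
signal, as in Ref.~\cite{Alvarado}, would not change that digit.

\begin{table}[h]
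\caption{Theoretical thresholds $|\e^{\rm sens}|$ in the minimal scenario,
ignoring experimental errors and QED corrections. A zero means that no hadronic
uncertainty limits the detection of that coupling. The last two entries of the
second row are zero-recoil limits.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
&$\e_L$&$\e_R$&$\e_T$&$\e_S$&$\e_P$\\ \hline
Ratio of widths~\cite{Alvarado}, one operator at a time
&$6.3\times10^{-4}$&$2.1\times10^{-3}$&$8.0\times10^{-4}$&$8.9\times10^{-3}$
&no sensitivity\\
This work, all operators present
&0&0&0&$4\times10^{-3}$&$8\times10^{-3}$
\end{tabular}
\end{ruledtabular}
\end{table}

The comparison for $\e_S$ refers only to the integrated ratio, since the
$q^2$-dependent thresholds of Ref.~\cite{Alvarado} are given graphically. The
decay becomes sensitive to $\e_P$ because Eq.~\eqref{eq:btsol} isolates $b_t^A$
from the much larger spin-one amplitudes. This threshold is still weaker than
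the bound from $D_s\to\mu\nu$~\cite{BJPS}. Moreover $b_t^A$ vanishes at zero
recoil, so a measurement would have to use somewhat lower $q^2$.

\section{Sum rule for unpolarised decays}
\label{sec:unpol}

The LQCD input can also be removed from the ratio of widths without polarising
the $\Lambda_c$. We stay in the minimal scenario, neglect $m_e$ and let $r$
refer to the muon. The distribution for a $\Lambda$ of helicity $\lambda/2$ is
\begin{equation}
\tfrac12(W_{00}+\lambda W_{z0})
=k_{0\lambda}+k_{1\lambda}\cos\theta+k_{2\lambda}\cos^2\theta .
\end{equation}
For any amplitude we write $a_{i\lambda}=a_i^V-\lambda a_i^A$. From
Eq.~\eqref{eq:rho},
\begin{align}
k_{0\lambda}&=a_{\parallel\lambda}^2+a_{\perp\lambda}^2+b_{\perp\lambda}^2+b_{t\lambda}^2,
\qquad
k_{1\lambda}=-2\lambda\,a_{\perp\lambda}^2+2\,b_{t\lambda}b_{\parallel\lambda},\nonumber\\
k_{2\lambda}&=a_{\perp\lambda}^2-a_{\parallel\lambda}^2-b_{\perp\lambda}^2+b_{\parallel\lambda}^2 .
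\label{eq:k}
\end{align}
The electron channel therefore measures
\begin{equation}
w_{\perp\lambda}\equiv j_{\perp\lambda}^2=-\tfrac12\lambda k^e_{1\lambda},\qquad
w_{\parallel\lambda}\equiv j_{\parallel\lambda}^2
=k^e_{0\lambda}+\tfrac12\lambda k^e_{1\lambda}.
\end{equation}

If $\e_L=\e_R=\e_T=0$, then
$k^\mu_{1\lambda}-k^e_{1\lambda}=2r\,b_{t\lambda}\,j_{\parallel\lambda}$. The
forward--backward asymmetries thus supply $b_{t\lambda}$, the one amplitude that
electrons cannot provide. Eliminating it from $k^\mu_{0\lambda}$, wherever
$w_{\parallel\lambda}\neq0$, we find
\begin{equation}
\Delta_\lambda\equiv k^\mu_{0\lambda}-w_{\parallel\lambda}-(1+r^2)\,w_{\perp\lambda}
-\frac{(k^\mu_{1\lambda}-k^e_{1\lambda})^2}{4r^2\,w_{\parallel\lambda}}=0 .
\end{equation}
The angular integral is $2k_{0\lambda}+\frac23k_{2\lambda}$, and
$k^\mu_{2\lambda}=(1-r^2)(w_{\perp\lambda}-w_{\parallel\lambda})$. Hence
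\begin{equation}
R_\Gamma\equiv\frac{\dd\Gamma^\mu/\dd q^2}{\dd\Gamma^e/\dd q^2}
=(1-r^2)^2\left[1+\frac{r^2}{2}+\frac{3}{8r^2}\,
\frac{\sum_\lambda(k^\mu_{1\lambda}-k^e_{1\lambda})^2/w_{\parallel\lambda}}
{\sum_\lambda(w_{\parallel\lambda}+2w_{\perp\lambda})}\right].
\label{eq:sumrule}
\end{equation}
Only measurable quantities appear on the right. The sum rule holds in the SM and
for any real $\e_{S,P}$. Its integral over the electron spectrum replaces the
lattice prediction $R_{\rm SM}=0.96884(61)$ of Ref.~\cite{Alvarado} by a
relation among data. If the $\Lambda$ polarisation is not used either, the
Cauchy--Schwarz inequality applied to the sum over $\lambda$ leaves a bound in
terms of the $c_i$ alone,
\begin{equation}
R_\Gamma\geq(1-r^2)^2\left[1+\frac{r^2}{2}+\frac{3}{2r^2}\,
\frac{\big(c_1^\mu/(1-r^2)^2-c_1^e\big)^2}{(c_0^e-c_2^e)(3c_0^e+c_2^e)}\right].
\end{equation}

To find the response to the other operators we vary Eq.~\eqref{eq:k} to first
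order. Let $\xi=b_{t\lambda}/(rj_{\parallel\lambda})$ and
$\delta j_{i\lambda}=\e_Lj_{i\lambda}+\e_Rj_{i,-\lambda}$. Then
$\Delta_\lambda=\delta k^\mu_{0\lambda}-\xi\,\delta k^\mu_{1\lambda}$, the
variation of $b_{t\lambda}$ cancels, and
\begin{align}
\Delta_\lambda={}&2(1-r^2\xi^2)\,j_{\parallel\lambda}\delta j_{\parallel\lambda}
+2(1+r^2+2\lambda\xi)\,j_{\perp\lambda}\delta j_{\perp\lambda}\nonumber\\
&+2r\e_T(1+\lambda\xi)\big[(1-\lambda\xi)\,j_{\parallel\lambda}t_{\parallel\lambda}
+2j_{\perp\lambda}t_{\perp\lambda}\big].
\end{align}
The test is linear in $\e_L$, $\e_R$ and $\e_T$. For the dominant helicity
$\lambda=-1$, however, the tensor term is suppressed at large recoil, where
$\xi\simeq1$. The observable $\mN_T$ does not suffer from this suppression.

\section{Conclusions and outlook}
\label{sec:concl}

We have shown that the form factor uncertainty that limits LFU tests in
$\Lambda_c\to\Lambda\ell^+\nu_\ell$ can be eliminated. The $\mu/e$ ratios of the
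squared vector and axial couplings are eigenvalues of measurable $2\times2$
matrices, Eqs.~\eqref{eq:eig} and \eqref{eq:main}. This holds with all
dimension-six operators present, for complex coefficients, with right-handed
neutrinos and without a flavour hierarchy. The observables $\mN_T$ and $\mN_\nu$
test for tensor operators and for right-handed neutrinos with vector or tensor
couplings. None of these results is affected by the tension between the lattice
form factors and the electron data.

In the minimal scenario the inversion is complete. The coefficients $\e_L$ and
$\e_R$ need no QCD input. The coefficient $\e_T$ can be detected without it, and
one tensor form factor sets its normalisation. The coefficients $\e_S$ and
$\e_P$ necessarily require $f_0$ and $g_0$. For unpolarised decays,
Eq.~\eqref{eq:sumrule} predicts the ratio of widths from angular data.

The gain is in the theoretical error, and it has a statistical cost. A spin
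correlation $W_{ik}$ is projected out with the weight
$9\hat p_i\hat\mP_k/(\alpha_\Lambda|\vec\mP|)$, whose mean square is
$9/(\alpha_\Lambda|\vec\mP|)^2$. With the present samples of about $10^3$ events
per channel, the ratio of widths remains the more precise observable. The method
is suited to much larger samples, and we have not attempted an analysis of data.
QED corrections must also be computed before any of these tests, the ratio of
widths included, is used at the per mille level. Collinear-safe definitions of
the kinematic variables~\cite{Zwicky} would be the natural starting point.

Nothing in the derivation of Eq.~\eqref{eq:main} is specific to the charm quark.
It applies to any $1/2^+\to1/2^+$ semileptonic transition in which both baryon
spins and the lepton angle can be analysed, such as $\Xi_c\to\Xi\ell^+\nu_\ell$.

\appendix

\section{Form factors and decay amplitudes}
\label{app:amp}

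Let $\Pi^\mu=p^\mu+p'^\mu-(M^2-m^2)q^\mu/q^2$, and let $\gamma_\perp^\mu$ be the
projection of $\gamma^\mu$ orthogonal to $p$ and $p'$. With
$\langle\cdots\rangle=\langle\Lambda|\cdots|\Lambda_c\rangle$ and
$\sigma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu]$, the definitions of
Ref.~\cite{Detmold} read
\begin{align}
\langle\bar s\gamma^\mu c\rangle&=\bar u'\Big[f_0(M-m)\frac{q^\mu}{q^2}
+f_+(M+m)\frac{\Pi^\mu}{s_+}+f_\perp\gamma^\mu_\perp\Big]u,\nonumber\\
\langle\bar s\gamma^\mu\gamma_5c\rangle&=-\bar u'\gamma_5\Big[g_0(M+m)\frac{q^\mu}{q^2}
+g_+(M-m)\frac{\Pi^\mu}{s_-}+g_\perp\gamma^\mu_\perp\Big]u,\nonumber\\
\langle\bar s\,i\sigma^{\mu\nu}q_\nu c\rangle&=-\bar u'\Big[h_+q^2\frac{\Pi^\mu}{s_+}
+h_\perp(M+m)\gamma^\mu_\perp\Big]u,\label{eq:FF}\\
\langle\bar s\,i\sigma^{\mu\nu}q_\nu\gamma_5c\rangle&=-\bar u'\gamma_5\Big[\tilde h_+q^2\frac{\Pi^\mu}{s_-}
+\tilde h_\perp(M-m)\gamma^\mu_\perp\Big]u.\nonumber
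\end{align}
The Ward identities are
$q_\mu\langle\bar s\gamma^\mu c\rangle=(m_c-m_s)\langle\bar sc\rangle$ and
$q_\mu\langle\bar s\gamma^\mu\gamma_5c\rangle=-(m_c+m_s)\langle\bar s\gamma_5c\rangle$.

We use the chiral representation, $\gamma_5={\rm diag}(-1,1)$, in the rest frame
of $q$. There $\Pi^\mu$ points along $z$, with $\Pi^z=\sqrt{s_+s_-/q^2}$. A
baryon of mass $M$ and rapidity $y$ has the spinor
$\sqrt M\,(e^{-y\sigma_z/2}\chi,\,e^{y\sigma_z/2}\chi)$. The rapidity difference
obeys $2\sqrt{Mm}\cosh\frac{y'-y}{2}=\sqrt{s_+}$ and
$2\sqrt{Mm}\sinh\frac{y'-y}{2}=\sqrt{s_-}$. As matrices between the Pauli
spinors, and for $k=x,y$,
\begin{equation}
\bar u'u=\sqrt{s_+},\quad\bar u'\gamma_5u=-\sqrt{s_-}\,\sigma_z,\quad
\bar u'\gamma^ku=\sqrt{s_-}\,\sigma_z\sigma_k,\quad
\bar u'\gamma^k\gamma_5u=\sqrt{s_+}\,\sigma_k .
\label{eq:bil}
\end{equation}

Define $J^\mu=\langle\bar s\gamma^\mu(C_V-C_A\gamma_5)c\rangle$,
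$\Sigma=\langle\bar s(\e_S+\e_P\gamma_5)c\rangle$ and
$\tau^{\alpha\beta}=\e_T\langle\bar s\sigma^{\alpha\beta}(1+\gamma_5)c\rangle$.
On right-handed spinors, $\sigma^{0k}=i\sigma_k$ and
$\sigma^{ij}=\varepsilon^{ijk}\sigma_k$. It follows that
$\tau^{ij}=-i\varepsilon^{ijk}\tau^{0k}$, and that
$\tau_{\alpha\beta}\sigma^{\alpha\beta}$ acts on the right-handed lepton spinor
as $-\vec T\cdot\vec\sigma$, where
\begin{equation}
T^k=4i\tau^{0k}=-\frac{4\e_T}{\sqrt{q^2}}\,
\langle\bar s\,i\sigma^{k\nu}q_\nu(1+\gamma_5)c\rangle .
\end{equation}
Equations~\eqref{eq:FF} and \eqref{eq:bil} give, for $k=x,y$,
\begin{equation}
J^z=C_Vj^V_\parallel-C_Aj^A_\parallel\sigma_z,\qquad
J^k=\big(C_Vj^V_\perp\sigma_z-C_Aj^A_\perp\big)\sigma_k,\qquad
J^0=C_Vj_t^V-C_Aj_t^A\sigma_z .
\label{eq:J}
\end{equation}
The components of $\vec T$ follow from those of $\vec J$ by
$C_X\bm j^X\to\e_T\bm t^X$. The Ward identities give
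$rJ^0-\Sigma=b_t^V-b_t^A\sigma_z$, with $b_t^X$ as in Eq.~\eqref{eq:bt}.

For the leptons, let $\chi_+=(\cos\frac\theta2,\sin\frac\theta2)$ and
$\chi_-=(-\sin\frac\theta2,\cos\frac\theta2)$ be the eigenspinors of
$\vec\sigma\cdot\hat n$. The left-handed neutrino and the two $\ell^+$ helicity
states have spinors
\begin{equation}
u_\nu=(q^2)^{1/4}\sqrt{1-r^2}\,(\chi_+,0),\qquad
v_1=(q^2)^{1/4}(\chi_-,-r\chi_-),\qquad
v_2=(q^2)^{1/4}(r\chi_+,-\chi_+).
\end{equation}
The amplitude is $\sqrt2G_FV_{cs}\,u_{\nu L}^\dagger[(J^0+\vec J\cdot\vec\sigma)v_L
+(\Sigma-\vec T\cdot\vec\sigma)v_R]$, where these Pauli matrices act on the
leptons. Using $\chi_+^\dagger\vec\sigma\chi_+=\hat n$ and
$\chi_+^\dagger\vec\sigma\chi_-=(\cos\theta,-i,-\sin\theta)$, we obtain
\begin{equation}
\mM_1=(\vec J+r\vec T)\cdot(\cos\theta,-i,-\sin\theta),\qquad
\mM_2=rJ^0-\Sigma+(r\vec J+\vec T)\cdot\hat n .
\label{eq:M12}
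\end{equation}

The prefactor in Eq.~\eqref{eq:rate} is the product of the flux factor $1/(2M)$,
the spin factor $1/2$, the squared normalisation $2G_F^2|V_{cs}|^2q^2(1-r^2)$
and the phase space $\sqrt{s_+s_-}\,(1-r^2)/(256\pi^3M^2)$.

\section{Relations among spin correlations}
\label{app:spin}

We expand each amplitude as
\begin{equation}
\mM=\psi^V_\parallel+i\psi^V_\perp\sigma_y-\psi^A_\parallel\sigma_z-\psi^A_\perp\sigma_x .
\label{eq:psi}
\end{equation}
Equations~\eqref{eq:J} and \eqref{eq:M12}, with $\sigma_z\sigma_x=i\sigma_y$ and
$\sigma_z\sigma_y=-i\sigma_x$, give
\begin{align}
\mM_1:&\quad\psi^X_\parallel=-a^X_\parallel\sin\theta,&
\psi^X_\perp&=a^X_\perp\cos\theta+a^{X'}_\perp,\nonumber\\
\mM_2:&\quad\psi^X_\parallel=b_t^X+b^X_\parallel\cos\theta,&
\psi^X_\perp&=b^X_\perp\sin\theta .
\label{eq:psiamp}
\end{align}

Conjugation by a Pauli matrix reverses the sign of the other two. Hence the
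traces $W_{00}$, $W_{xx}$, $W_{yy}$ and $W_{zz}$ are twice the sums of
$(|\psi^V_\parallel|^2,|\psi^V_\perp|^2,|\psi^A_\parallel|^2,|\psi^A_\perp|^2)$
taken with the signs $(++++)$, $(+--+)$, $(++--)$ and $(+-+-)$, respectively.
The two off-diagonal traces that we need are
\begin{equation}
W_{zx}=4\sum_h\re\big(\psi^A_\parallel\psi^{A*}_\perp+\psi^V_\parallel\psi^{V*}_\perp\big),\qquad
W_{xz}=4\sum_h\re\big(\psi^A_\parallel\psi^{A*}_\perp-\psi^V_\parallel\psi^{V*}_\perp\big).
\end{equation}
The combinations in Eq.~\eqref{eq:U} are therefore
\begin{equation}
U^X_\parallel=\sum_h|\psi^X_\parallel|^2,\qquad
U^X_\perp=\sum_h|\psi^X_\perp|^2,\qquad
U^X_\times=\sum_h\re\big(\psi^X_\parallel\psi^{X*}_\perp\big),
\label{eq:Upsi}
\end{equation}
and Eq.~\eqref{eq:Uamp} follows from Eq.~\eqref{eq:psiamp}.

The operators in $\bar H$ are the parity images of the others. The reflection
$y\to-y$ leaves all momenta fixed, reverses the lepton helicities and acts on
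each baryon spinor as $\sigma_y$, up to a phase. The right-handed neutrino
amplitudes are thus $\sigma_y\mM_h\sigma_y$ with barred coefficients, which
amounts to $\psi^A_i\to-\psi^A_i$. They add incoherently, and
Eq.~\eqref{eq:Upsi} is invariant under this sign change.

In the helicity basis, Eq.~\eqref{eq:psi} has diagonal elements
$\psi^V_\parallel-\lambda\psi^A_\parallel$ and spin-flip elements
$\lambda(\psi^V_\perp-\lambda\psi^A_\perp)$, where $\lambda$ refers to the
$\Lambda$. Therefore
\begin{equation}
F_\lambda=|a_{\perp\lambda}|^2(1-\lambda\cos\theta)^2
+|\bar a_{\perp,-\lambda}|^2(1+\lambda\cos\theta)^2
+\big(|b_{\perp\lambda}|^2+|\bar b_{\perp,-\lambda}|^2\big)\sin^2\theta ,
\label{eq:Flam}
\end{equation}
and, for $\bar H=0$,
\begin{equation}
\tfrac12(W_{00}+\lambda W_{z0})=F_\lambda+|a_{\parallel\lambda}|^2\sin^2\theta
+|b_{t\lambda}+b_{\parallel\lambda}\cos\theta|^2 .
\label{eq:rho}
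\end{equation}
As a check, in the SM
\begin{equation}
\int_{-1}^1W_{00}\,\dd\cos\theta=\frac83\sum_X\Big\{\Big(1+\frac{r^2}{2}\Big)
\big[(j^X_\parallel)^2+2(j^X_\perp)^2\big]+\frac32r^2(j_t^X)^2\Big\},
\end{equation}
which, inserted in Eq.~\eqref{eq:rate}, reproduces the standard differential
width~\cite{DLM}.

\end{document}
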